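\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{constr}[equation]{Construction}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title[Monodromy of unisecant curves]{Monodromy and algebraic cycles on the varieties of unisecant curves of a general scroll}
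\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the variety of unisecant curves of given degree on a general scroll, of any dimension, over an arbitrary curve of genus $g\geq 2$. We decompose its cohomology into irreducible monodromy representations and determine the algebraic monodromy group in all degrees. For a very general scroll over a very general curve, we deduce the Hodge conjecture for these varieties and compute their Picard numbers. The main tool is the Fourier transform on a space of extensions.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $C$ be a smooth, complex, projective curve of genus $g\geq 2$, and let $S=\Pp(\Ff)$ be the scroll defined by a general vector bundle of rank $r\geq 2$ and degree $d$ on $C$. The unisecant curves of degree $m$ on $S$ are parametrized by a smooth projective variety $Q$ of dimension
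$$n=rm-d-(r-1)(g-1)$$
(cf.\ Definition \ref{def:Q}). For $r=2$ this is the scheme ${\rm Div}^{1,m}_S$ studied by C.~Segre, by Ghione \cite{Ghio}, and by Calabri, Ciliberto, Flamini and Miranda \cite{CCFM}. When $n=0$ it consists of $2^g$ points, and \cite[\S\,7.3]{CCFM} shows that their monodromy is the symmetric group if both $C$ and $\Ff$ vary. When $n=1$ its genus is computed in \cite[\S\,7.4]{CCFM} (see also \cite{Oxb}).

Here we solve the monodromy problem for every $n$ and $r$, on every fixed curve $C$. The classes which are not monodromy invariant are accounted for by a summand $V\subset H^n(Q)$, which is non-zero exactly when $\ell:=\min\{n,2g-2-n\}\geq 0$. In that range Theorems \ref{thm:dec} and \ref{thm:mon} say the following.
\begin{enumerate}[(i)]
\item If $r\geq 3$, then $V=V_\ell$ is absolutely irreducible.
\item If $r=2$, then $V=V_\ell\oplus V_{\ell-2}\oplus\cdots$, ending with $V_1$ or $V_0$. The summands are absolutely irreducible and pairwise non-isomorphic.
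\item The Zariski closure of the monodromy group is a product, with one factor for each summand $V_k$. The factor is the symmetric group on $r^g$ letters if $k=0$, the group ${\rm Sp}(V_k)$ if $k$ is odd, and ${\rm O}(V_k)$ if $k>0$ is even.
\end{enumerate}
It follows that, for very general $\Ff$, the Hodge conjecture holds for $Q$ as soon as it holds for the Jacobian of $C$, and in particular if $C$ is very general (cf.\ Theorem \ref{thm:hodge}). For surface scrolls, the Hodge classes in $V$ are accounted for by Segre's $2^g$ minimal sections.

After some preliminaries in \S\,\ref{S:Not}, in \S\,\ref{S:Sym} we realize $Q$ as the zero locus of a section of an ample bundle on a symmetric product of $C$, and we compute its Hodge numbers. This is the description of subbundles by secant spaces due to Lange and Narasimhan \cite{LN}. There are Noether--Lefschetz theorems for zero loci of sufficiently ample bundles (cf.\ \cite{Ein}, \cite{Sp}). They do not apply here: our bundle is not very ample, and for $r=2$ their conclusion can fail.

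In \S\,\ref{S:Fourier} we prove (i) and (ii). We borrow the Fourier transform approach to Springer theory of Hotta--Kashiwara \cite{HK} and Brylinski \cite{Br}. The idea of applying that transform to spaces of extensions on a curve comes from the geometric Langlands programme (cf.\ \cite{Lau}). In \S\,\ref{S:Mon} we describe the degenerations which occur in codimension one, and we prove (iii) by means of a criterion of Deligne \cite{WeilII}. For $r=2$ the divisors involved correspond to the wobbly divisors of Pal and Pauly \cite{PP}. Applications to algebraic cycles are in \S\,\ref{S:App}. For Quot schemes of torsion quotients, the Hodge conjecture was studied by Arapura \cite{Ar}.

Two questions are left open. We treat only subsheaves of rank one, and when the monodromy group is infinite we do not decide whether it is arithmetic.

\section{Notation and preliminaries}\label{S:Not}

Cohomology has rational coefficients. We denote by $J$ the Jacobian of $C$, by $C_s$ the $s$-th symmetric product, and by $x,\theta\in H^2(C_s)$ the usual classes. By \cite{Mac} and \cite[Ch.~VII, VIII]{ACGH},
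\begin{equation}\label{eq:sym}
\int_{C_s}x^{s-i}\theta^i=i!\binom gi,\qquad \ch(T_{C_s})=g-1+(s-g+1-\theta)e^x,
\end{equation}
\begin{equation}\label{eq:mac}
\sum_{s,p,q}h^{p,q}(C_s)\,u^pv^qz^s=\frac{(1+uz)^g(1+vz)^g}{(1-z)(1-uvz)}.
\end{equation}

Fix $r\geq 2$ and $\Lambda\in\Pic^d(C)$. Let $\M$ be the moduli space of stable bundles $\Ff$ of rank $r$ and determinant $\Lambda$. Sections of $\Pp(\Ff)$ of degree $m$ correspond to line subbundles of $\Ff^\vee$ of degree $-m$.

\begin{definition}\label{def:Q}
The {\em variety of unisecant curves of degree} $m$ is the Quot scheme $Q=Q_m(\Ff)$ of invertible subsheaves of $\Ff^\vee$ of degree $-m$. We assume $n:=rm-d-(r-1)(g-1)\geq 0$, and we set $\ell:=\min\{n,2g-2-n\}$.
\end{definition}

Homotheties act trivially on $Q$, so these schemes form a proper family over $\M$. As we shall see in \S\,\ref{S:Sym}, this family is smooth of relative dimension $n$ over a dense open subset.

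\begin{definition}\label{def:G}
The {\em monodromy group} $\Gamma$ is the image in ${\rm GL}(H^*(Q))$ of the fundamental group of this open subset. We denote its Zariski closure by $G$. The {\em variable cohomology} $V\subset H^n(Q)$ is the sum of the non-trivial irreducible subrepresentations of $\Gamma$.
\end{definition}

Shrinking the open subset does not change $\Gamma$. We shall use the following facts about smooth projective families over a smooth, connected base (cf.\ \cite[\S\,4]{HodgeII}, \cite{An}).
\begin{itemize}
\item[(H1)] The monodromy representation is semisimple. The invariant classes are the restrictions of classes on any smooth variety containing the total space as a dense open subset.
\item[(H2)] Isotypic components are subvariations of Hodge structure. Two polarizable rational variations on the same absolutely irreducible local system differ by a Tate twist.
\item[(H3)] At a very general point, the identity component $G^0$ lies in the derived Mumford--Tate group. In particular it fixes all Hodge classes.
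\end{itemize}

Let $E$ be a vector space with a non-degenerate form, alternating or symmetric. The {\em Picard--Lefschetz transformation} $T_\delta$ is the transvection $v\mapsto v\pm(v,\delta)\delta$ in the first case. In the second case we require $(\delta,\delta)=2$, and $T_\delta$ is the reflection in $\delta$. Deligne's criterion \cite[\S\,4.4]{WeilII} is as follows. Suppose that a complex algebraic group $G'\subset{\rm GL}(E)$ is the smallest one containing the $T_\delta$, where $\delta$ runs over a single $G'$-orbit which spans $E$. Then $G'={\rm Sp}(E)$ in the alternating case, and $G'$ is finite or equal to ${\rm O}(E)$ in the symmetric case.

We need a variant for groups which have other generators too.

\begin{lemma}\label{lem:group}
Let $E$ be defined over $\QQ$, and assume that the form is indefinite if it is symmetric. Let $\Gamma$ be an absolutely irreducible group of isometries of $E$. Suppose that:
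\begin{itemize}
\item[(a)] $\Gamma$ contains some $T_\delta\neq 1$, and the form takes integer values on $\Gamma\delta$;
\item[(b)] in the alternating case $\Gamma$ is generated by unipotent elements, and in the symmetric case by involutions with definite $(-1)$-eigenspace.
\end{itemize}
Then the conjugates of $T_\delta$ generate a Zariski dense subgroup of ${\rm Sp}(E)$, respectively ${\rm O}(E)$.
\end{lemma}

\begin{proof}
The set $R=\Gamma\delta$ spans $E$. Join two elements of $R$ if they are not orthogonal. The connected components of this graph span mutually orthogonal subspaces $E_a$. Hence $E=\bigoplus E_a$, and $\Gamma$ permutes the summands transitively.

Suppose there is more than one summand. Then some generator $\sigma$ as in (b) moves some $E_a$. A power of $\sigma$ preserves $E_a$, so $\sigma$ is not unipotent. Thus we are in the symmetric case. The map $v\mapsto v-\sigma v$ embeds $E_a$ in the $(-1)$-eigenspace of $\sigma$ and doubles the form, so $E_a$ is definite. All the summands are isometric, so $E$ is definite, a contradiction. Therefore the graph is connected.

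Let $G'$ be the Zariski closure of the group generated by the $T_{\delta'}$, $\delta'\in R$. We check that non-orthogonal elements $\delta_1,\delta_2\in R$ lie in one $G'$-orbit. In the alternating case, $G'$ contains ${\rm SL}_2$ of their span. In the symmetric case we may change the sign of $\delta_2$ and assume that $k=(\delta_1,\delta_2)>0$.
\begin{itemize}
\item If $k=1$, then $T_{\delta_2}T_{\delta_1}T_{\delta_2}\delta_1=\delta_2$.
\item If $k=2$, then $T_{\delta_2}T_{\delta_1}$ is unipotent, fixes $u=\delta_2-\delta_1$ and sends $\delta_1$ to $\delta_1+2u$. Its unipotent square root lies in $G'$ and sends $\delta_1$ to $\delta_2$.
\item If $k>2$, then $T_{\delta_2}T_{\delta_1}$ has infinite order, so $G'$ contains ${\rm SO}_2$ of their span.
\end{itemize}
Hence $R\subset G'\delta$, and Deligne's criterion applies. If $G'$ were finite, then $R$ and $\Gamma$ would be finite. The invariant form, which is unique up to a scalar, would then be definite.
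\end{proof}

\section{Unisecant curves and symmetric products}\label{S:Sym}

\begin{constr}\label{const:H}
Let $M$ be a general line bundle of degree $-a$, with $a\gg 0$. Put
$$A=M^{\oplus(r-1)},\qquad B=\Lambda^{-1}\otimes M^{1-r},\qquad W=\omega_C\otimes B\otimes M^{-1}.$$
Thus $W$ is a general line bundle of degree $w=ra-d+2g-2$. For every $\Ff\in\M$, the bundle $\Ff^\vee\otimes M^{-1}$ is globally generated. A general map $A\to\Ff^\vee$ therefore gives an extension
$$0\to A\to\Ff^\vee\to B\to 0.$$
Let $H={\rm Ext}^1(B,A)$, so that $H^\vee=H^0(W)^{\oplus(r-1)}$. The open set of stable extensions in $H$ maps onto $\M$. The fibres are irreducible, since each is dominated by a $\C^*$-bundle over an open subset of ${\rm Hom}(A,\Ff^\vee)$. Over any dense open subset of $\M$, this map is then surjective on fundamental groups. So we may compute $\Gamma$ on $H$.

Set
$$s=\deg B+m,\qquad b=w-s,\qquad c=(r-1)(b-g+1).$$
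Then $n=s-c$. We take $a$ so large that $s\geq 2g-1$ and $b\geq 4g$. Only the second inequality is needed before \S\,\ref{S:App}, and it persists when $m$ decreases.

Let $\Gg$ be the bundle of rank $c$ on $C_s$ whose fibre at $D$ is
$${\rm Ext}^1(B(-D),A)=\bigl(H^0(W(-D))^{\oplus(r-1)}\bigr)^\vee .$$
It is a quotient of $H\otimes\Oc_{C_s}$. Let $Q_e\subset C_s$ be the zero scheme of the section defined by $e\in H$.

The variety $P=\Pp(\Gg)$ parametrizes pairs $(D,[t])$, where $t\in H^\vee$ is non-zero and vanishes on $D$. Let $q$ be the morphism $(D,[t])\mapsto[t]$, and let $X_e\subset P$ be the divisor $\langle e,t\rangle=0$.
\end{constr}

\begin{lemma}\label{lem:zero}
The scheme $Q_e$ is the variety of unisecant curves attached to the extension $e$. The morphism $q$ is finite, and $\Gg$ is ample.
\end{lemma}

\begin{proof}
Since $a>m$, a line bundle of degree $-m$ has no non-zero map to $A$. So an invertible subsheaf of $\Ff^\vee$ of degree $-m$ maps isomorphically onto $B(-D)$, for some $D\in C_s$. Conversely, $B(-D)$ lifts to $\Ff^\vee$ if and only if $e$ vanishes in ${\rm Ext}^1(B(-D),A)$, and then the lift is unique. The same argument works in families.

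A non-zero $t$ vanishes on only finitely many divisors, so $q$ is finite. Since $q^*\Oc(1)=\Oc_P(1)$, the bundle $\Gg$ is ample.
\end{proof}

Let $U\subset H$ be the set of sections transverse to the zero section. It is open and dense, because $\Gg$ is generated by $H$. It is also the set of $e\neq0$ for which $X_e$ is smooth.

\begin{proposition}\label{prop:hodge}
The invariant part of $H^*(Q)$ is the image of $H^*(C_s)$, and it has the same Hodge numbers as $C_n$. It is complementary to $V$ in $H^*(Q)$, and
\begin{equation}\label{eq:hpq}
h^{p,n-p}(V)=(r^g-1)\binom{g-1}{p}\binom{g-1}{n-p}.
\end{equation}
In particular, $V\neq 0$ if and only if $\ell\geq0$.
\end{proposition}

\begin{proof}
By Sommese's Lefschetz theorem for ample bundles \cite[Theorem 7.1.1]{Laz}, the map $H^j(C_s)\to H^j(Q)$ is bijective for $j<n$ and injective for $j=n$. By Poincar\'e duality, $\Gamma$ acts trivially in all degrees other than $n$. The total space
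$$Y=\{(D,e)\in C_s\times H: D\in Q_e\}$$
is a vector bundle over $C_s$. By (H1), the invariant classes are those coming from $C_s$. By \eqref{eq:mac}, $h^{p,q}(C_s)=h^{p,q}(C_n)$ for $p+q\leq n$. This proves everything except \eqref{eq:hpq}.

By \cite[Ch.~VIII, Lemma 2.5]{ACGH}, $\ch(\Gg)=(c+(r-1)\theta)e^x$. Hence
\begin{equation}\label{eq:TQ}
\ch(T_Q)=g-1+(n-g+1-r\theta)e^x,\qquad [Q]=\sum_j\frac{(r-1)^j\theta^j}{j!}\,x^{c-j}.
\end{equation}
For $i\leq\min\{n,g\}$, formula \eqref{eq:sym} gives
$$\int_Q x^{n-i}(r\theta)^i=r^i\sum_j\frac{(r-1)^j\,g!}{j!\,(g-i-j)!}=r^g\int_{C_n}x^{n-i}\theta^i .$$
Comparing \eqref{eq:TQ} with \eqref{eq:sym}, we see that each Chern number of $Q$ is $r^g$ times the corresponding one of $C_n$. By Riemann--Roch,
$$(-1)^{n-p}h^{p,n-p}(V)=\chi(\Omega^p_Q)-\chi(\Omega^p_{C_n})=(r^g-1)\,\chi(\Omega^p_{C_n}).$$
To conclude, set $v=-1$ in \eqref{eq:mac}.
\end{proof}

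\begin{remark}
For $r=2$ and $n=1$, the genus of $Q$ is $g+(2^g-1)(g-1)=2^g(g-1)+1$, in agreement with \cite[\S\,7.4]{CCFM}.
\end{remark}

\section{The irreducible constituents}\label{S:Fourier}

We recall the properties of the Fourier--Sato transform $\Phi$ (cf.\ \cite{Br}). It is an equivalence between the derived categories of monodromic constructible complexes on a vector bundle and on its dual. With the usual normalization it preserves perverse sheaves. Over a smooth base, it exchanges the constant perverse sheaves on a subbundle and on its annihilator. For trivial bundles, it commutes with direct image along a proper map of bases.

\begin{theorem}\label{thm:dec}
Assume $\ell\geq0$.
\begin{itemize}
\item[(i)] If $r\geq3$, then $V_\ell:=V$ is absolutely irreducible.
\item[(ii)] Let $r=2$. There are pairwise non-isomorphic, absolutely irreducible, self-dual variations $V_k$ of weight $k$, for $0\leq k\leq g-1$ and $k\equiv d+g-1\pmod 2$, such that for every $m$
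$$V\cong\bigoplus_{k\leq\ell}V_k\Bigl(\frac{k-n}2\Bigr).$$
For $p+q=k$ one has
\begin{equation}\label{eq:new}
h^{p,q}(V_k)=(2^g-1)\left[\binom{g-1}p\binom{g-1}q-\binom{g-1}{p-1}\binom{g-1}{q-1}\right].
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
The annihilator of the subbundle $Y\subset C_s\times H$ is
$$Z=\{(D,t)\in C_s\times H^\vee: t|_D=0\}.$$
Let $\pi:Y\to H$ and $\varpi:Z\to H^\vee$ be the projections. Then
\begin{equation}\label{eq:four}
R\pi_*\QQ_Y[\dim H+n]\cong\Phi\bigl(R\varpi_*\QQ_Z[\dim Z]\bigr).
\end{equation}
The variety $Z$ is smooth and $\varpi$ is proper. By the decomposition theorem \cite{BBD}, $R\varpi_*\QQ_Z[\dim Z]$ is a sum of shifted simple perverse sheaves. Those supported at the origin have constant transforms. Away from the origin $\varpi$ is finite, by Lemma \ref{lem:zero}. So the remaining summands are unshifted, and they are the intersection complexes on $\varpi(Z)$ attached to the constituents of the permutation representation on the general fibre.

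Let $\Kk$ be one of these summands. Then $\Phi(\Kk)$ is simple and is not the constant perverse sheaf. Its restriction to $U$ is therefore zero or a non-trivial irreducible local system, which by \eqref{eq:four} lies in $R^n\pi_*\QQ$. Non-isomorphic summands cannot give isomorphic non-zero local systems. The same holds with complex coefficients.

(i) The bundle $W(-D)$ is globally generated and $r-1\geq2$. So $D$ is the whole zero divisor of a general $t$ vanishing on $D$. Hence $\varpi$ is birational onto its image, and there is a single $\Kk$, which is absolutely simple. By Proposition \ref{prop:hodge}, $V\neq0$.

(ii) Now $H^\vee=H^0(W)$, and the general fibre of $\varpi$ consists of the $s$-element subsets of the $w$ zeros of $t$. The monodromy group of these zeros is the symmetric group \cite[p.~111]{ACGH}. By Young's rule, the permutation representation on subsets is the sum of the absolutely irreducible representations indexed by the partitions $(w-i,i)$, for $0\leq i\leq\min\{s,w-s\}$. Let $\Kk_i$ be the corresponding intersection complex. It does not depend on $s$, and
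\begin{equation}\label{eq:dec}
R\pi_*\QQ_Y[\dim Y]\cong(\text{constant complexes})\oplus\bigoplus_{i=0}^{\min\{s,w-s\}}\Phi(\Kk_i).
\end{equation}
Put $k=2i-w+g-1$, which is the value of $n$ for $s=i$. Let $V_k$ be the generic local system of $\Phi(\Kk_i)$. The bound on $i$ in \eqref{eq:dec} reads $k\leq\ell$. If $k<0$, apply \eqref{eq:dec} with $s=i$: the general zero locus is empty, so $V_k=0$.

For $0\leq k\leq g-1$, apply \eqref{eq:dec} with $s=i$ and with $s=i-1$. The variable cohomology for $n=k$ is the sum of $V_k$ and of the variable cohomology for $n=k-2$. Both variable cohomologies are self-dual, hence so is $V_k$. Finally, (H2) and \eqref{eq:hpq} give the Tate twists and \eqref{eq:new}. In particular $h^{k,0}(V_k)>0$, so $V_k\neq0$.
\end{proof}

The next lemma reduces the case $n>g-1$ to the case $n<g-1$ in every rank.

\begin{lemma}\label{lem:dual}
Let $g-1<n\leq 2g-2$, and let $Q'=Q_{2g-2-m}(\Ff^\vee)$, which has dimension $\ell$. Then the variable cohomologies of $Q$ and $Q'$ are isomorphic local systems.

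If $n=2g-2$, the natural map $\alpha:Q\to\Pic^m(C)$ has exactly $r^g$ fibres $\Pi_i\cong\Pp^{g-1}$, and the restriction map $V\to\bigoplus_iH^n(\Pi_i)$ is injective.
\end{lemma}

\begin{proof}
The fibre of $\alpha$ over $L$ is the space of lines in $H^0(\Ff^\vee\otimes L)$. By Serre duality there is a map $\alpha':Q'\to\Pic^m(C)$ whose fibre is the space of lines in $H^1(\Ff^\vee\otimes L)^\vee$. The dimensions of these vector spaces differ by $\chi=n-g+1>0$.

The odd direct images of $\QQ$ vanish, and $R^{2i}\alpha_*\QQ$ is the constant sheaf on the closed set $\{h^0>i\}$. So it is constant on $\Pic^m(C)$ for $i<\chi$, and it equals $R^{2i-2\chi}\alpha'_*\QQ$ for $i\geq\chi$. This holds in families. By the Leray spectral sequences, the virtual representations $\sum(-1)^jH^j(Q)$ and $\sum(-1)^jH^j(Q')$ differ by trivial ones. Since $n\equiv\ell\pmod2$, the first assertion follows.

If $n=2g-2$, then $Q'$ consists of $r^g$ points, and $\alpha'$ is injective because its fibres are connected. This gives the $\Pi_i$. The kernel of $H^n(Q)\to H^0(R^n\alpha_*\QQ)=\bigoplus H^n(\Pi_i)$ is filtered by subquotients of $H^*(\Pic^m(C))$. So it meets $V$ in zero.
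\end{proof}

\section{The monodromy action}\label{S:Mon}

\begin{theorem}\label{thm:mon}
Let $C$ be any smooth curve of genus $g\geq2$, let $r\geq2$, and assume $\ell\geq0$. Then $G=\prod G_k$, where $k$ runs over the indices of the summands $V_k$ in Theorem \ref{thm:dec}, and:
\begin{itemize}
\item[(i)] $G_0$ is the symmetric group on $r^g$ letters, in its standard representation;
\item[(ii)] $G_k={\rm Sp}(V_k)$ if $k$ is odd;
\item[(iii)] $G_k={\rm O}(V_k)$ if $k>0$ is even.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:dec} and Lemma \ref{lem:dual}, we may assume $n=\ell\leq g-1$.

We work with the divisors $X_e$, whose dimension $n+2c-2$ has the parity of $n$. The fibre of $X_e\to C_s$ is $\Pp^{c-1}$ over $Q_e$ and $\Pp^{c-2}$ elsewhere. By the Leray spectral sequence, the non-trivial part of the local system $H^*(X_e)$ on $U$ is $V$, placed in the middle degree. Moreover, the difference $\chi_{\rm top}(X_e)-\chi_{\rm top}(Q_e)$ is the same for all $e\neq 0$.

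Let
$$I=\{(z,e)\in P\times(H\setminus0): z\in{\rm Sing}(X_e)\}.$$
If $z=(D,[t])$, then $(z,e)\in I$ means that $e$ annihilates $t$ and the image of $dq_z$. On $I$ we thus have $\langle e,t\rangle=\langle e,dt\rangle=0$, and hence $\langle de,t\rangle=0$. Therefore:
\begin{itemize}
\item[$(*)$] if a component of $I$ dominates a hypersurface $\Delta\subset H$, and $(z,e)$ is general in that component, then the tangent hyperplane to $\Delta$ at $e$ is $t^\perp$.
\end{itemize}

\begin{claim}\label{cl:three}
Let $r\geq3$. Then $H\setminus U$ has exactly one divisorial component $\Delta$. For general $e\in\Delta$, the only singularity of $X_e$ is one node. The monodromy around $\Delta$ is non-trivial.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:three}]
Let $D'$ be the zero divisor of $t$, regarded as a section of $W(-D)^{\oplus(r-1)}$. The kernel of $dq_z$ consists of the elements of $H^0(\Oc_D(D))$ whose product with $t$ is zero. Its dimension is the degree $j$ of the greatest common divisor $D\wedge D'$, and $j\leq b$.

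For fixed $D$ there are finitely many subdivisors of degree $j$. Each imposes at least $\min\{j,b-2g+1\}$ conditions on $H^0(W(-D))$. So, for $j\geq1$, the corresponding locus in $P$ has codimension at least $2\min\{j,b-2g+1\}$. This exceeds $j$, because $b\geq4g$. Over a point of this locus, the fibre of $I$ has dimension $\dim H-\dim P-1+j$. Hence this part of $I$ has dimension at most $\dim H-2$.

The part with $j=0$ is irreducible of dimension $\dim H-1$. Since $q$ is birational onto its image, this part is birational to the affine conormal variety of $q(P)$. The complement of a subset of codimension two in $H$ is simply connected, and $V$ is non-trivial. So the dual variety of $q(P)$ is a hypersurface, with non-trivial monodromy around it. By reflexivity in characteristic zero (cf.\ \cite{Katz}), a general tangent hyperplane is then tangent at a single point, which is a node of the section.
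\end{proof}

\begin{claim}\label{cl:two}
Let $r=2$. For general $e$ in any divisorial component of $H\setminus U$, all singularities of $X_e$ are nodes. There is a component $\Delta$ for which there is exactly one node, and whose monodromy is non-trivial on $V_n$ and trivial on $V_k$ for $k<n$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:two}]
Here $s\leq w/2$, and
$$P=\{(D,D')\in C_s\times C_{w-s}: D+D'\in|W|\},$$
with $q$ the sum map. Put $N=D\wedge D'$ and $j=\deg N$. The differential of $C_s\times C_{w-s}\to C_w$ has image $H^0(\Oc(D+D'-N)/\Oc)$. So $(D,D')$ is singular on $X_e$ if and only if $e$ annihilates $H^0(W(-N))$. Such $e$ form a vector space of dimension $j$.

Write $D=N+D_1$, $D'=N+D_2$ and $R=D_1+D_2$. The locus $\Sigma_j\subset P$ where $\deg N=j$ is parametrized by an open subset of the fibre over $W$ of the surjective map
$$C_j\times C_{s-j}\times C_{w-s-j}\to\Pic^w(C),\qquad (N,D_1,D_2)\mapsto 2N+R.$$
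Since $W$ is general, every component of $\Sigma_j$ has dimension $w-j-g$. At its general point, $N+R$ is reduced and $h^0(R)=\max\{1,w-2j-g+1\}$. So the part $I_j$ of $I$ lying over $\Sigma_j$ has pure dimension $w-g=\dim H-1$, for $1\leq j\leq s$.

If $w-2j>g$, then $R$ moves in its linear system while $N$ and $e$ stay fixed. In this case no component of $I_j$ dominates a divisor.

Let $w-2j\leq g$, and take a general point $(z,e)$ of a component of $I_j$. Write $N=p_1+\cdots+p_j$, so that $e$ is a general combination of the evaluations at the $p_i$. In a coordinate centred at $p_i$, let $\alpha_i$ and $\beta_i$ be the positions of the nearby points of $D$ and $D'$. The value of $t$ at $p_i$ is a unit times $\alpha_i\beta_i$. So the quadratic part of the equation of $X_e$ at $z$ is
\begin{equation}\label{eq:hess}
4\sum_i\lambda_i\alpha_i\beta_i=\sum_i\lambda_i(\alpha_i+\beta_i)^2-\sum_i\lambda_i(\alpha_i-\beta_i)^2,
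\end{equation}
with general coefficients $\lambda_i$.

By Abel's theorem, $T_zP$ is defined by linear equations in the $\alpha_i+\beta_i$ and in the displacements of the points of $R$. Since $h^0(R)=1$, these equations determine the displacements from the $\alpha_i+\beta_i$. Thus $(\alpha-\beta,\alpha+\beta)$ identifies $T_zP$ with $\C^j\oplus T$, for a subspace $T\subset\C^j$. A general diagonal form is non-degenerate on $T$: by the Cauchy--Binet formula its discriminant is $\sum_K p_K^2\prod_{i\in K}\lambda_i$, where the $p_K$ are the Pl\"ucker coordinates of $T$. Hence \eqref{eq:hess} is non-degenerate, and $z$ is a node. In particular $z$ is an isolated singular point, so this component of $I_j$ dominates a divisor.

The non-general points of $I$ lie over a subset of codimension at least two in $H$. This proves the first assertion. Moreover, by $(*)$, all the nodes over a general point of a divisorial component have the same image $[t]$. The index $j$ is the number of double zeros of this $t$.

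Since $w-2s=g-1-n\leq g$, a component of $I_s$ dominates a divisor $\Delta$. For $j=s$ we have $D=N$, so there is only one node. Here $t$ has $s$ double zeros. If we replace $s$ by $s-1$, only sections with at most $s-1$ double zeros occur. So, by $(*)$, the family for $s-1$ is smooth (possibly empty) over the general point of $\Delta$. By \eqref{eq:dec}, the $\Phi(\Kk_i)$ with $i<s$ are locally constant there. In particular, the monodromy around $\Delta$ is trivial on $V_k$ for $k<n$.

Suppose it were trivial on $V_n$ as well. The simple sheaf $\Phi(\Kk_s)$ is the intersection complex of $V_n\neq0$, so it too would be locally constant at the general point of $\Delta$. By \eqref{eq:dec}, $\chi_{\rm top}(Q_e)$, and hence $\chi_{\rm top}(X_e)$, would not change along $\Delta$. But a single node changes it by $\pm1$.
\end{proof}

In both cases, the Picard--Lefschetz formula gives an element $T_\delta\in\Gamma$, with $0\neq\delta\in V_n$, which acts trivially on the other summands. The group $\Gamma$ is generated by the monodromies around the divisorial components of $H\setminus U$. Each of these is a product of Picard--Lefschetz transformations in mutually orthogonal vanishing cycles. So it is unipotent if $n$ is odd, and it is an involution with definite $(-1)$-eigenspace if $n$ is even.

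Let $n=0$. Since $V_0$ is absolutely irreducible, $\Gamma$ is doubly transitive on the $r^g$ points of $Q$. The permutation $T_\delta$ fixes a hyperplane, so it is a transposition. Hence $\Gamma$ is the symmetric group.

Let $n>0$. The intersection form of $X_e$ is non-degenerate on $V_n$, because $V_n$ is self-dual and has multiplicity one. On $V_n$ it is proportional to the intersection form of $Q$. By \eqref{eq:hpq} and \eqref{eq:new}, both $h^{n,0}(V_n)$ and $h^{n-1,1}(V_n)$ are positive. The space $V_n$ is primitive, since $\Gamma$ acts trivially on $H^{n+2}(Q)$. So, for even $n$, the form is indefinite by the Hodge--Riemann relations.

By Lemma \ref{lem:group}, the conjugates of $T_\delta$ generate a Zariski dense subgroup of $G_n$. This finishes the proof for $r\geq3$. For $r=2$, these conjugates act trivially on the other summands, so $G$ contains $G_n\times\{1\}$. We conclude by induction on $n$.
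\end{proof}

\section{Some applications}\label{S:App}

In this section $\Ff$ is a very general point of $\M$.

\subsection{The Hodge conjecture}

\begin{theorem}\label{thm:hodge}
Every Hodge class on $Q$ is the sum of an algebraic class and of the restriction of a Hodge class on $C_s$. Hence the Hodge conjecture holds for $Q$ if it holds for $J$. In particular, if $C$ is very general, it holds for $Q_m(\Ff)$ for all $r$, $d$ and $m$.
\end{theorem}

\begin{proof}
By (H3) and Theorem \ref{thm:mon}, a Hodge class has no component in $V_k$ for $k>0$. Its invariant component is the restriction of a Hodge class on $C_s$, by Proposition \ref{prop:hodge} and the semisimplicity of polarizable Hodge structures. It remains to show that the summand $V_0$, when it occurs, consists of algebraic classes.

Let $r\geq3$. Then $V_0$ occurs only for $n=0$, where there is nothing to prove, and for $n=2g-2$. In the latter case the classes $[\Pi_i]$ of Lemma \ref{lem:dual} span a subrepresentation which is not orthogonal to $V_0$. So it contains $V_0$.

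Let $r=2$. Then $V_0$ occurs when $n=2j$, with $0\leq j\leq g-1$. The variety $Q_{m-j}(\Ff)$ consists of the $2^g$ minimal sections, corresponding to line subbundles $L_i\subset\Ff^\vee$. Consider
$$Z_i=\{L_i(-N): N\in C_j\}\subset Q.$$
This is the family of curves formed by the $i$-th minimal section and $j$ rulings. The $Z_i$ are pairwise disjoint, and each is a translate of $C_j$ in $C_s$. By \eqref{eq:sym} and \eqref{eq:TQ}, the normal bundle of $Z_i$ in $Q$ has Chern character $(j-\theta)e^x$. Therefore
$$Z_i^2=\sum_{h=0}^j\int_{C_j}\frac{(-\theta)^h}{h!}\,x^{j-h}=\sum_{h=0}^j(-1)^h\binom gh=(-1)^j\binom{g-1}j\neq0.$$
So the classes $[Z_i]$ are linearly independent. They span a copy of the permutation representation $\QQ\oplus V_0$. As $V_0$ has multiplicity one in $H^n(Q)$, it is algebraic.

Finally, $C_s$ is a projective bundle over $J$, and for very general $C$ the Hodge classes on $J$ are the multiples of the powers of the theta class.
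\end{proof}

\subsection{The Picard number}

\begin{corollary}\label{cor:pic}
Let $n\geq2$, and denote Picard numbers by $\rho$. Then
$$\rho(Q)=\begin{cases}\rho(J)+r^g&\text{if $n=2$, and $r=2$ or $g=2$},\\ \rho(J)+1&\text{otherwise}.\end{cases}$$
In particular, a two-dimensional variety of unisecant curves of a very general surface scroll of genus $g$ has Picard number $2^g+1$.
\end{corollary}

\begin{proof}
The invariant part of $H^2(Q)$ is $H^2(C_s)$, and it contributes $\rho(J)+1$. The summand $V_0$ lies in $H^2(Q)$ exactly in the first case. It is algebraic, of dimension $r^g-1$. The other summands contain no Hodge classes.
\end{proof}

\subsection{Products of curves}

By Proposition \ref{prop:hodge}, for $n\geq 1$ the variety $Q$ has the Hodge numbers of a connected abelian \'etale cover of $C_n$ of degree $r^g$. Such a cover is dominated by a product of curves. The following argument, which is in the spirit of \cite{Sch}, shows that $Q$ behaves differently.

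\begin{corollary}\label{cor:dom}
If $2\leq n\leq g-1$, there is no dominant rational map from a product of curves to $Q$.
\end{corollary}

\begin{proof}
By (H3) and Theorem \ref{thm:mon}, the Mumford--Tate group of $V_n$ contains ${\rm Sp}(V_n)$ or ${\rm SO}(V_n)$. So $V_n$ is an irreducible Hodge structure. Since $h^{n,0}(V_n)\geq2$, the Lie algebra of that group has a non-zero component of type $(n,-n)$.

Suppose that a product of curves dominates $Q$. Blowing up does not change the $(n,0)$-part of the cohomology, so $V_n$ embeds in the cohomology of that product. Then $V_n$ belongs to the tensor category generated by the first cohomology groups of curves. The Lie algebra of its Mumford--Tate group therefore has only the types $(-1,1)$, $(0,0)$ and $(1,-1)$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} Y.~Andr\'e, Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part, {\em Compositio Math.} {\bf 82} (1992).

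\bibitem{Ar} D.~Arapura, Hodge cycles on some moduli spaces, arXiv:math/0102070.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, {\em Geometry of algebraic curves, I}, Springer, 1985.

\bibitem{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, Faisceaux pervers, {\em Ast\'erisque} {\bf 100} (1982).

\bibitem{Br} J.-L.~Brylinski, Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques, {\em Ast\'erisque} {\bf 140--141} (1986).

\bibitem{CCFM} A.~Calabri, C.~Ciliberto, F.~Flamini, R.~Miranda, Non-special scrolls with general moduli, {\em Rend. Circ. Mat. Palermo} {\bf 57} (2008).

\bibitem{HodgeII} P.~Deligne, Th\'eorie de Hodge, II, {\em Publ. Math. IH\'ES} {\bf 40} (1971).

\bibitem{WeilII} P.~Deligne, La conjecture de Weil, II, {\em Publ. Math. IH\'ES} {\bf 52} (1980).

\bibitem{Ein} L.~Ein, An analogue of Max Noether's theorem, {\em Duke Math. J.} {\bf 52} (1985).

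\bibitem{Ghio} F.~Ghione, Quelques r\'esultats de Corrado Segre sur les surfaces r\'egl\'ees, {\em Math. Ann.} {\bf 255} (1981).

\bibitem{HK} R.~Hotta, M.~Kashiwara, The invariant holonomic system on a semisimple Lie algebra, {\em Invent. Math.} {\bf 75} (1984).

\bibitem{Katz} N.~Katz, Pinceaux de Lefschetz: th\'eor\`eme d'existence, SGA 7 II, Exp.~XVII, Lecture Notes in Math. {\bf 340}, Springer, 1973.

\bibitem{LN} H.~Lange, M.~S.~Narasimhan, Maximal subbundles of rank two vector bundles on curves, {\em Math. Ann.} {\bf 266} (1983).

\bibitem{Lau} G.~Laumon, Correspondance de Langlands g\'eom\'etrique pour les corps de fonctions, {\em Duke Math. J.} {\bf 54} (1987).

\bibitem{Laz} R.~Lazarsfeld, {\em Positivity in algebraic geometry, II}, Springer, 2004.

\bibitem{Mac} I.~G.~Macdonald, Symmetric products of an algebraic curve, {\em Topology} {\bf 1} (1962).

\bibitem{Oxb} W.~M.~Oxbury, Varieties of maximal line subbundles, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 129} (2000).

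\bibitem{PP} S.~Pal, C.~Pauly, The wobbly divisors of the moduli space of rank-2 vector bundles, {\em Adv. Geom.} {\bf 21} (2021).

\bibitem{Sch} C.~Schoen, Varieties dominated by product varieties, {\em Internat. J. Math.} {\bf 7} (1996).

\bibitem{Sp} J.~G.~Spandaw, A Noether--Lefschetz theorem for vector bundles, arXiv:alg-geom/9507006.

\end{thebibliography}

\end{document}
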